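\documentclass[11pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\bb}{\overline{b}}
\newcommand{\bv}{\overline{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathcal{E}_0}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp threshold for the Hall MHD]{On the global existence and the sharp stability threshold for the $2\frac12$D Hall magnetohydrodynamic equations}
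\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous and resistive Hall magnetohydrodynamic equations and the resistive electron MHD in two space variables. Bae, Kang and Shin obtained global solutions when the third component of the initial current is doubly exponentially small in terms of $\|\nabla B_0\|_{L^2}$. We show that a power is enough, and we find the best power for stability. The electron MHD has a global solution whose horizontal field $\widetilde B$ stays small as soon as $\|\widetilde B_0\|_{L^\infty}$ is below a fixed multiple of $(1+\|\nabla B_0^3\|_{L^2})^{-7/6}$ or of $(1+\|B_0^3\|_{L^\infty})^{-3/2}$. The same exponents work for the Hall MHD with large velocity. For every smaller exponent, we construct data which lead to norm inflation of $\widetilde B$ or to blow-up.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $2\frac12$D Hall MHD
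\begin{subequations}\label{HMHD}
\begin{align}
&\partial_t u-\nu\Delta u+u\cdot\nabla u-B\cdot\nabla B+\nabla\pi=0,\\
&\partial_t B-\eta\Delta B+u\cdot\nabla B-B\cdot\nabla u+h\nabla\times(J\times B)=0,\\
&\dv u=\dv B=0,\qquad J=\nabla\times B,
\end{align}
\end{subequations}
and the $2\frac12$D electron MHD
\begin{equation}\label{EMHD}
\partial_tB-\eta\Delta B+h\nabla\times(J\times B)=0,\qquad \dv B=0 .
\end{equation}
The velocity $u=(\tu,u^3)$ and the magnetic field $B=(\tB,B^3)$ take values in $\R^3$ and depend on $t\ge0$ and $x\in\R^2$. We call $\tB=(B^1,B^2)$ the horizontal field. The viscosity $\nu$, the resistivity $\eta$ and the Hall constant $h$ are positive. Passing to $\frac h\eta(u,B)(h^2t/\eta,hx)$ replaces $(\nu,\eta,h)$ by $(\nu/\eta,1,1)$, so we take $\eta=h=1$ throughout. Strong solutions then satisfy
\begin{equation}\label{energy}
\norm{u(t)}{L^2}^2+\norm{B(t)}{L^2}^2+2\int_0^t\left(\nu\norm{\nabla u}{L^2}^2+\norm{\nabla B}{L^2}^2\right)ds=\norm{u_0}{L^2}^2+\norm{B_0}{L^2}^2=\EE .
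\end{equation}

Global regularity for arbitrary data is an open problem for both systems. We refer to \cite{CDL,BK} for local existence, to \cite{CL,BK,RY} for blow-up criteria, and to \cite{CW} for partial regularity. Modified resistivities are treated in \cite{RY,RY2,Peng}. Global solutions are known when $(u_0,B_0)$ is small in $H^1$ \cite{BK}, and when only $B_0$ is small in $H^1$ \cite{DT,Tan}.

The work closest to ours is that of Bae, Kang and Shin \cite{BKS}, where $B_0^3$ may be large. Their Theorem 1.3 gives a global solution of \eqref{EMHD} when
\begin{equation}\label{BKS cond}
\norm{J_0^3}{L^2}^2\le\left(c\exp\left[-C(1+\ln\mathcal H_0)\norm{\nabla B_0}{L^2}^2\right]\right)^{\exp(C\norm{\nabla B_0}{L^2}^2)},\qquad
\mathcal H_0=\norm{B_0}{H^2}^2e^{C\norm{\nabla B_0}{L^2}^4}.
\end{equation}
Their Theorem 1.4 treats \eqref{HMHD} under a condition of the same form, which is in addition triply exponential in $\EE$. Both proofs keep the horizontal field small for all time.

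We have two aims: (i) to replace \eqref{BKS cond} by a power law in scaling-invariant norms; (ii) to show that the power cannot be lowered.

\subsection{Global existence}
For $2\le p\le\infty$ we set
\[
\norm{f}{X_p}=\sup_{y\ne0}|y|^{-2/p}\norm{f(\cdot+y)-f}{L^p},\qquad A_p=1+\norm{B_0^3}{X_p},\qquad \gamma_p=\frac12+\frac{p}{p+1}.
\]
These seminorms are invariant under dilations. For $2<p<\infty$, $X_p$ is the Besov space $\dot B^{2/p}_{p,\infty}$. At the endpoints,
\[
\norm{f}{X_2}\le\norm{\nabla f}{L^2}\le\sqrt2\norm{f}{X_2},\quad \gamma_2=\frac76;\qquad\qquad \norm{f}{X_\infty}\le2\norm{f}{L^\infty},\quad\gamma_\infty=\frac32 .
\]
We start with the electron MHD.

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ with the following property. Let $2\le p\le\infty$ and $B_0\in H^2(\R^2)$ with $\dv B_0=0$. If
\begin{equation}\label{cond1}
A_p^{\gamma_p}\norm{\tB_0}{L^\infty}\le c,
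\end{equation}
then \eqref{EMHD} has a unique global solution $B\in C([0,\infty);H^2)$. For all $t\ge0$,
\begin{gather*}
\norm{\tB(t)}{L^\infty}\le CA_p^{\gamma_p}\norm{\tB_0}{L^\infty},\qquad \norm{\nabla B(t)}{L^2}\le\norm{\nabla B_0}{L^2},\\
\norm{J^3(t)}{L^2}\le\norm{J_0^3}{L^2}+CA_p^{\gamma_p}\norm{\tB_0}{L^\infty}\norm{\nabla B_0}{L^2}.
\end{gather*}
\end{theorem}

For the Hall MHD the exponent is the same, and the velocity enters only through the energy.

\begin{theorem}\label{thm2}
There are an absolute constant $N$ and a constant $C=C(\nu)$ with the following property. Let $2\le p\le\infty$ and $(u_0,B_0)\in H^2(\R^2)$ with $\dv u_0=\dv B_0=0$, and put $\Lambda=C(1+\EE)^NA_p^{\gamma_p}$. Under either of the conditions
\[
\text{(i)}\ \ \Lambda\left(\norm{\tB_0}{L^\infty}+\norm{\tB_0}{L^2}\right)\le1,\qquad\qquad
\text{(ii)}\ \ e^{C(1+\EE)}A_p^{\gamma_p}\norm{\tB_0}{L^\infty}\le1,
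\]
the system \eqref{HMHD} has a unique global solution $(u,B)\in C([0,\infty);H^2)$. In case (i),
\[
\norm{\tB(t)}{L^\infty}\le\Lambda\min\left\{\norm{\tB_0}{L^\infty},\,t^{-1/2}\norm{\tB_0}{L^2}\right\}\quad\text{for all }t>0 .
\]
\end{theorem}

To compare with \eqref{BKS cond}, let
\[
\mathcal J_0=\norm{J_0^3}{L^2}\ln^{1/2}\left(e+\frac{\norm{\tB_0}{L^2}\norm{\nabla J_0^3}{L^2}}{\norm{J_0^3}{L^2}^2}\right),
\]
with $\mathcal J_0=0$ if $\tB_0=0$. We apply the Brezis--Gallouet inequality \cite{BG}, in the form \cite[Lemma 4.1]{BKS}, after a dilation which makes $\norm{\tB_0}{L^2}=\norm{\Delta\tB_0}{L^2}$. This gives $\norm{\tB_0}{L^\infty}\le C\mathcal J_0$, and the case $p=2$ yields the following.

\begin{corollary}\label{cor}
Let the initial data be in $H^2(\R^2)$ and divergence free. The solution of \eqref{EMHD} is global if
\[
\mathcal J_0\le c\left(1+\norm{\nabla B_0^3}{L^2}\right)^{-7/6},
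\]
where $c>0$ is absolute. The solution of \eqref{HMHD} is global if this holds with $c=e^{-C(\nu)(1+\EE)}$.
\end{corollary}

\begin{remark}
\noindent
\begin{enumerate}
\item Corollary \ref{cor} turns the double exponential in \eqref{BKS cond} into the power $7/6$. The dependence on $\EE$ drops from three exponentials to one, and to a polynomial in Theorem \ref{thm2} (i).
\item With $p=\infty$, no derivative of the data occurs in the hypotheses of Theorems \ref{thm1} and \ref{thm2}. In particular $J_0^3$ need not be small: all three components of $J_0$ may be arbitrarily large in $L^2$.
\item For general $\eta$ and $h$, one multiplies $\norm{\tB_0}{L^\infty}$, $\norm{B_0^3}{X_p}$ and $\mathcal J_0$ by $h/\eta$, and divides $\nu$, $\norm{u_0}{L^2}$, $\norm{B_0}{L^2}$ and $\norm{\tB_0}{L^2}$ by $\eta$.
\end{enumerate}
\end{remark}

\subsection{Optimality of the exponent}
Write $\tB=\nabla^\perp\psi$. The flux function $\psi$ is transported by the electron velocity and diffuses. Up to time $t$, this velocity moves $\psi$ over a distance of order at most $A_p^{p/(p+1)}\sqrt t$. Its strain rate is of order at most $A_p/t$, so it cannot create scales below $\sqrt{t/A_p}$. The ratio of these two lengths is $A_p^{\gamma_p}$. The second length is familiar from the theory of flux expulsion \cite{Weiss}. Our last theorem shows that both extremes occur in one flow, made of two long jets which collide at a stagnation point.

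\begin{theorem}\label{thm3}
Let $2\le p\le\infty$, $0\le\gamma<\gamma_p$ and $n\ge1$. Consider either \eqref{EMHD}, or \eqref{HMHD} with $u_0=0$. There is a divergence-free $B_0\in C_c^\infty(\R^2)$ with
\[
\norm{B_0}{L^2}\le\frac1n,\qquad A_p^\gamma\left(\norm{\tB_0}{L^\infty}+\norm{\tB_0}{L^2}+\mathcal J_0\right)\le\frac1n,
\]
whose solution either blows up by time $1/n$, or satisfies
\[
\norm{\tB(t)}{L^\infty}\ge n\quad\text{and}\quad\norm{J^3(t)}{L^2}\ge n\qquad\text{at some }t\le1/n .
\]
\end{theorem}

\begin{remark}
\noindent
\begin{enumerate}
\item Theorem \ref{thm1} and Theorem \ref{thm2} (i) are therefore false with any exponent below $\gamma_p$. Taking $\gamma=0$, we see that a smallness condition on $\tB_0$ which ignores $B_0^3$ cannot keep the horizontal field small.
\item The optimality concerns global existence \emph{together with} the bound on $\tB$. We do not prove that blow-up occurs, and global regularity beyond the threshold remains open. We also do not claim that the dependence on $\EE$, or the bound on $J^3$ in Theorem \ref{thm1}, is optimal.
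\end{enumerate}
\end{remark}

\section{Preliminaries}

We write $b=B^3$, $j=J^3$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\{f,g\}=\nabla^\perp f\cdot\nabla g$. The disc of radius $\rho$ centered at $y$ is $\DD_\rho(y)$, and $\DD_\rho=\DD_\rho(0)$. For \eqref{EMHD}, we set $u=0$ and ignore the equation of $u$. The constants $C$ may change from line to line and, in the case of \eqref{HMHD}, may depend on $\nu$.

For divergence-free data in $H^2$, both systems have a unique maximal solution which is continuous in $H^2$ and locally square integrable in $H^3$ on $[0,T^*)$. Moreover,
\begin{equation}\label{criterion}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\norm{\nabla b}{L^4}^4\,dt=\infty ;
\end{equation}
see \cite{BK} and \cite[Theorem 1.2 and Corollary 1.2]{BKS}. By the usual higher-order energy estimates, the solution is smooth for $0<t<T^*$ with values in every $H^k$.

As in \cite{BK,BKS}, we use the flux function. We have $\tB=\nabla^\perp\psi$, $j=\Delta\psi$, and
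\begin{subequations}\label{system}
\begin{align}
&\partial_t\psi+v\cdot\nabla\psi-\Delta\psi=0,\qquad v=\tu+\nabla^\perp b,\label{psi eq}\\
&\partial_tb+\tu\cdot\nabla b-\Delta b=\dv\big(\tB(u^3-j)\big),\label{b eq}\\
&\partial_tu^3+\tu\cdot\nabla u^3-\nu\Delta u^3=\dv(\tB b).\label{u3 eq}
\end{align}
\end{subequations}
The function $\psi$ is Lipschitz in $x$, but it may be unbounded.

The first lemma rests on a cancellation in the Hall term which is used in \cite{BK,BKS}.

\begin{lemma}\label{lem cont}
Let $Y=\norm{\nabla u}{L^2}^2+\norm{\nabla B}{L^2}^2$. There is an absolute constant $c_0>0$ such that the following holds.
\begin{enumerate}
\item Whenever $\min\{\norm{\tB}{L^\infty},\norm{j}{L^2}\}\le c_0$, we have $Y'+\norm{\Delta B}{L^2}^2\le CY^2$, with $C=0$ for \eqref{EMHD}. If this smallness holds on some interval $(t_1,T^*)$, then $T^*=\infty$.
\item There is $C_*=C_*(\nu)$ such that $T^*=\infty$ if $Y(t_1)\le e^{-C_*(1+\EE)}$ for some $t_1<T^*$.
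\end{enumerate}
\end{lemma}

\begin{proof}
The Hall term contributes
\begin{equation}\label{hall j}
-\int j\,\Delta\{b,\psi\}=-\int\Delta b\,\{\psi,j\}-2\sum_k\int j\,\{\partial_kb,\partial_k\psi\}
\end{equation}
to $\frac12\frac{d}{dt}\norm{j}{L^2}^2$, and $\int\Delta b\,\{\psi,j\}$ to $\frac12\frac{d}{dt}\norm{\nabla b}{L^2}^2$. The sum is at most $C\norm{\Delta b}{L^2}\norm{\nabla\tB}{L^4}^2$, and the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\norm{\nabla\tB}{L^4}^2\le C\min\{\norm{\tB}{L^\infty},\norm{j}{L^2}\}\norm{\nabla j}{L^2}.
\end{equation}
The other nonlinear terms contribute at most $C\norm{\nabla(u,B)}{L^3}^3\le CY\norm{\Delta(u,B)}{L^2}$ to $Y'$. This proves the differential inequality. Since $\int Y\,dt\le C\EE$, Gr\"onwall's inequality gives $Y(t)\le Y(t_1)e^{C\EE}$ and a bound on $\int_{t_1}^t\norm{\Delta B}{L^2}^2ds$, as long as the smallness holds. As $\norm{\nabla b}{L^4}^4\le CY\norm{\Delta B}{L^2}^2$, (1) follows from \eqref{criterion}. If $C_*$ is large, the same bound on $Y\ge\norm{j}{L^2}^2$ propagates $\norm{j}{L^2}<c_0$ from time $t_1$ on. This proves (2).
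\end{proof}

For $\rho>0$ we use the scaled H\"older norm
\[
|f|_\rho=\norm{f}{L^\infty}+\rho^{1/3}[f]_{1/3},\qquad [f]_{1/3}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^{1/3}} ,
\]
taken over $\R^2$ unless a disc is specified. We have $|fg|_\rho\le|f|_\rho|g|_\rho$, and $|f|_\rho\le|f|_{\rho'}\le(\rho'/\rho)^{1/3}|f|_\rho$ for $\rho\le\rho'$. The next lemma collects classical interior estimates in a form which needs no regularity in time.

\begin{lemma}\label{lem int}
Let $\kappa>0$, and let $f$ be a smooth solution of
\[
\partial_tf+U\cdot\nabla f-\kappa\Delta f=\dv F\quad\text{in }Q=[-\rho^2,0]\times\DD_\rho .
\]
Assume that $\dv U=0$ and $\rho\sup_s|U(s)|_\rho\le1$, with norms over $\DD_\rho$. Let $\mathfrak m=(|Q|^{-1}\int_Q|f|^2)^{1/2}$. Then, with $C=C(\kappa)$ and with the left-hand sides taken over $\DD_{\rho/2}$,
\begin{enumerate}
\item[(a)] $|f(0)|_\rho\le C(\mathfrak m+\rho\sup_Q|F|)$;
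\item[(b)] $\rho|\nabla f(0)|_\rho\le C(\mathfrak m+\rho\sup_s|F(s)|_\rho)$;
\item[(c)] $\rho^2|\nabla^2f(0)|_\rho\le C\mathfrak m$ if $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we take $\rho=1$. The local boundedness estimate \cite[Chapter III, \S8]{LSU} gives $|f|\le C(\mathfrak m+\sup_Q|F|)$ on a slightly smaller cylinder. For a cut-off function $\chi$ which vanishes near the parabolic boundary of that cylinder,
\[
(\partial_t-\kappa\Delta)(\chi f)=\dv\left(\chi F-\chi Uf-2\kappa f\nabla\chi\right)+f\left(\partial_t\chi+U\cdot\nabla\chi+\kappa\Delta\chi\right)-F\cdot\nabla\chi .
\]
On a unit time interval, the Duhamel operator maps $L^\infty_tB^s_{\infty,\infty}$ to $L^\infty_tB^{s+2}_{\infty,\infty}$ for every $s\in\R$, by \cite[Lemma 2.4]{BCD}. The case $s=-1$ gives (a) on a smaller cylinder. We shrink the cut-off and use $s=-2/3$ to obtain (b). If $F=0$, then $U\cdot\nabla f$ is now bounded in $C^{1/3}$, and a third application with $s=1/3$ gives (c).
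\end{proof}

Let $v$ be a smooth, bounded, divergence-free drift, and let $S(t,s)$ be the solution operator of $\partial_t+v\cdot\nabla-\Delta$ on functions of at most linear growth. It obeys the comparison principle and is a contraction on every $L^p$. By Nash's argument \cite{Nash},
\begin{equation}\label{nash}
\norm{S(t,s)f}{L^\infty}\le C(t-s)^{-1/2}\norm{f}{L^2},
\end{equation}
with $C$ independent of $v$. The last lemma says that a drift which is large only on a few small discs does not carry anything far.

\begin{lemma}\label{lem disp}
Let $r,V>0$ and $n\ge1$. Suppose that, during $[s,t]$, $|v|\le V$ outside a fixed union of at most $n$ discs of radius $r$. Then every Lipschitz function $f$ satisfies
\[
\norm{S(t,s)f-f}{L^\infty}\le C\left(nr+(t-s)(V+r^{-1})\right)\norm{\nabla f}{L^\infty}.
\]
\end{lemma}

\begin{proof}
Fix $x_0$. Let $I$ be the union of $[0,r]$ and the set of distances from $x_0$ to points of the discs. It consists of at most $n+1$ intervals of length at most $2r$. Define
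\[
W(x)=\int_0^{|x-x_0|}\min\left\{1,r^{-1}\operatorname{dist}(z,I)\right\}dz .
\]
Then $W\in C^{1,1}$, $W(x_0)=0$ and $W(x)\ge|x-x_0|-8nr$. Since $\nabla W$ vanishes on the discs and on $\DD_r(x_0)$, we have $|v\cdot\nabla W|+|\Delta W|\le V+2/r$. The comparison principle gives
\[
|S(t,s)f(x)-f(x_0)|\le\left(8nr+W(x)+(t-s)(V+2/r)\right)\norm{\nabla f}{L^\infty},
\]
and we take $x=x_0$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

We treat the two systems together. Put
\[
R=1,\ \ \theta(t)=1\quad\text{for \eqref{EMHD}};\qquad\qquad R=1+\EE,\ \ \theta(t)=1+\sqrt t\quad\text{for \eqref{HMHD}}.
\]
We call a number \emph{admissible} if it has the form $CR^k$ with $C\ge1$ and an absolute constant $k\ge0$. We write $x\lesssim y$ if $x$ is at most an admissible multiple of $y$. Finally, let
\[
A=A_p,\qquad D=A^{p/(p+1)},\qquad\eps(t)=\min\left\{\norm{\tB_0}{L^\infty},\,t^{-1/2}\norm{\tB_0}{L^2}\right\}.
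\]
Thus $A^{2/3}\le D\le A$ and $A^{\gamma_p}=D\sqrt A$.

\begin{proposition}\label{prop}
There is an admissible number $L_0$ with the following property. If $0<T\le\infty$ and
\begin{equation}\label{prop cond}
L_0A^{\gamma_p}\theta(t)\eps(t)\le1\quad\text{for }0<t<T,
\end{equation}
then $T^*\ge T$ and $\norm{\tB(t)}{L^\infty}\le\min\{c_0,L_0A^{\gamma_p}\eps(t)\}$ for $0<t<T$.
\end{proposition}

\begin{proof}
If $\tB_0=0$, then $\tB\equiv0$ by \eqref{psi eq}, and Lemma \ref{lem cont} applies. Let $\tB_0\ne0$. The norms in the statement are continuous on $H^2$. Starting from an arbitrarily small positive time, and enlarging $L_0$ by a fixed factor, we may therefore assume that the solution is smooth up to $t=0$.

Let $L\ge1$ be an admissible number, to be fixed in Step 5. The implicit constants below do not depend on $L$. We set
\[
M=LA,\qquad\ell=\ell(t)=\sqrt{t/M},\qquad Z(t)=|\tB(t)|_{\ell}+\ell\,|\nabla\tB(t)|_{\ell},
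\]
and we assume that
\begin{equation}\label{boot}
\theta(t)Z(t)\le L^{-1},\qquad\sqrt t\,\norm{\nabla b(t)}{L^\infty}\le M
\end{equation}
on an interval $(0,T_1]$ with $T_1<\min\{T,T^*\}$. Since $Z(t)\to\norm{\tB_0}{L^\infty}$ as $t\to0$, this is true for small $T_1$ when $L_0>L$. We will improve both inequalities by a factor of $2$. All times below are at most $T_1$.

\medskip
\noindent\textbf{Step 1: the horizontal velocity.}
For \eqref{HMHD}, \eqref{boot} gives $\sqrt t\norm{\tB}{L^\infty}\le1$. The vorticity $\omega=\curl\tu$ solves $\partial_t\omega+\tu\cdot\nabla\omega-\nu\Delta\omega=\dv(\tB j)$. Hence
\[
\frac{d}{dt}\left(t\norm{\omega}{L^2}^2\right)\le\norm{\omega}{L^2}^2+\frac{t}{2\nu}\norm{\tB}{L^\infty}^2\norm{j}{L^2}^2\le\norm{\omega}{L^2}^2+\frac1{2\nu}\norm{j}{L^2}^2,
\]
and $t\norm{\omega}{L^2}^2\lesssim1$ by \eqref{energy}. Interpolating with the energy, we find $\norm{\tu}{L^8}+\norm{\tB}{L^8}\lesssim t^{-3/8}$. So $G=\tB\otimes\tB-\tu\otimes\tu$ satisfies $\norm{G}{L^4}\lesssim t^{-3/4}$. With $\mathbb P$ the Leray projector, we insert the kernel bounds
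\[
\norm{e^{\nu s\Delta}\mathbb P\dv G}{L^\infty}\le Cs^{-3/4}\norm{G}{L^4},\qquad[e^{\nu s\Delta}\mathbb P\dv G]_{1/3}\le Cs^{-11/12}\norm{G}{L^4}
\]
into Duhamel's formula for $\tu$. We obtain an admissible $K\ge2$, independent of $L$, such that
\begin{equation}\label{u bound}
\sqrt t\,|\tu(t)|_{\sqrt t}\le K/2 .
\end{equation}
For \eqref{EMHD} we take $K=2$.

Let $r=r(t)=\sqrt t/K$. We require $L\ge K^2$, so that $\ell\le r$. By \eqref{u bound}, $r|\tu(s)|_r\le1$ for $t/4\le s\le t$. Thus Lemma \ref{lem int} applies, with drift $\tu$, on every cylinder of radius $r$ whose final time lies in $[t/2,t]$.

\medskip
\noindent\textbf{Step 2: the large part of $b$.}
We write $b=\bb+\beta$, where
\[
\partial_t\bb+\tu\cdot\nabla\bb-\Delta\bb=0,\qquad\bb(0)=b_0 .
\]
Fix $t$ and let $g=e^{t\Delta}b_0$. The heat kernel has mean one and its derivatives have mean zero. So the definition of $X_p$ gives
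\[
\norm{b_0-g}{L^p}+\sqrt t\,\norm{\nabla g}{L^p}+t\norm{\Delta g}{L^p}\le CAt^{1/p}.
\]
We regard $g$ as independent of time. Then $\bb-g$ solves the equation of $\bb$ with source $\Delta g-\tu\cdot\nabla g$, and \eqref{u bound} yields
\[
\sup_{0\le s\le t}\norm{\bb(s)-g}{L^p}\lesssim At^{1/p}.
\]
For $y\in\frac r2\mathbb Z^2$, let $\alpha_y$ be the supremum of $r|\nabla\bb|+r^2|\nabla^2\bb|$ over $[t/2,t]\times\DD_{r/2}(y)$. These discs cover the plane. We apply Lemma \ref{lem int} (b), (c) to $\bb$ minus the mean of $g$ over $\DD_r(y)$. By the Poincar\'e and H\"older inequalities,
\[
\alpha_y\le Cr^{-4/p}\norm{\bb-g}{L^p((0,t)\times\DD_r(y))}+Cr^{1-2/p}\norm{\nabla g}{L^p(\DD_r(y))}.
\]
The discs $\DD_r(y)$ have bounded overlap. Hence the $p$-norm of the sequence $(\alpha_y)$ is at most $K_1A$, with $K_1$ admissible. In particular,
\begin{equation}\label{bbar bound}
\sqrt t\,\norm{\nabla\bb(t)}{L^\infty}+t\norm{\nabla^2\bb(t)}{L^\infty}\lesssim A .
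\end{equation}
Moreover, $\alpha_y>K_1D$ for at most $(A/D)^p=D$ points $y$, and for none if $p=\infty$. Therefore
\begin{equation}\label{bbar sparse}
|\nabla\bb|\lesssim D/\sqrt t\quad\text{during $[t/2,t]$, outside at most $D$ fixed discs of radius $r$.}
\end{equation}

\medskip
\noindent\textbf{Step 3: the remainder $\beta$.}
We first bound $F=\tB(u^3-j)$. For \eqref{HMHD}, \eqref{energy} and \eqref{boot} give
\[
\norm{b}{L^\infty}\le C\left(\ell^{-1}\norm{b}{L^2}+\ell\norm{\nabla b}{L^\infty}\right)\lesssim\theta/\ell,\qquad\text{so that}\qquad\norm{\tB b}{L^\infty}\lesssim1/\ell .
\]
Lemma \ref{lem int} (a), applied to \eqref{u3 eq} on cylinders of radius $r$, then shows that
\[
|u^3|_\ell\le|u^3|_r\lesssim r^{-1}+r/\ell\le\theta/\ell .
\]
Also $|j|_\ell\le CZ/\ell\le C/\ell$. For both systems we conclude that
\begin{equation}\label{F bound}
|F(t)|_\ell\lesssim\frac{\theta Z}{\ell}\le\frac1{L\ell}.
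\end{equation}

By \eqref{b eq}, $\partial_t\beta+\tu\cdot\nabla\beta-\Delta\beta=\dv F$ and $\beta(0)=0$. Let $\beta_1=\int_0^te^{(t-s)\Delta}\dv F\,ds$ and $\beta_2=\beta-\beta_1$. Then
\[
\norm{\beta_1(t)}{L^\infty}\lesssim\frac{\sqrt M}{L}\int_0^t\frac{ds}{\sqrt{s(t-s)}}\lesssim\frac{\sqrt M}{L}.
\]
Since $\partial_t\beta_2+\tu\cdot\nabla\beta_2-\Delta\beta_2=-\dv(\tu\beta_1)$, the $L^2$ estimate and \eqref{energy} give
\[
\norm{\beta_2(t)}{L^2}^2\le\int_0^t\norm{\tu\beta_1}{L^2}^2\,ds\lesssim\frac{Mt}{L^2}.
\]
So $\beta$ has $\mathfrak m\lesssim\sqrt M/L$ on each cylinder of radius $r$ with final time $t$. On such a cylinder, \eqref{F bound} gives $r|F|_r\lesssim L^{-1}(r/\ell)^{4/3}\le L^{-1}M^{2/3}$. Lemma \ref{lem int} (b) now yields
\begin{equation}\label{beta bound}
\sqrt t\,|\nabla\beta(t)|_{\sqrt t}\lesssim L^{-1}M^{2/3}\le D .
\end{equation}
Together with \eqref{u bound} and \eqref{bbar bound}, this shows that
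\begin{equation}\label{v bound}
\sqrt t\left(\norm{\nabla b(t)}{L^\infty}+\norm{v(t)}{L^\infty}\right)\lesssim A .
\end{equation}

\medskip
\noindent\textbf{Step 4: displacement.}
By \eqref{u bound}, \eqref{bbar sparse} and \eqref{beta bound}, Lemma \ref{lem disp} applies on $[t/2,t]$ with $n=D$ and $V\lesssim D/\sqrt t$. Hence $\norm{S(t,t/2)f-f}{L^\infty}\lesssim D\sqrt t\,\norm{\nabla f}{L^\infty}$ for Lipschitz $f$. With $t_k=2^{-k}t$, we have
\[
S(t,0)f-f=\sum_{k=0}^{m-1}S(t,t_k)\big(S(t_k,t_{k+1})f-f\big)+S(t,t_m)\big(S(t_m,0)f-f\big).
\]
The last term tends to zero uniformly as $m\to\infty$, because $v$ is bounded. Summing the geometric series, we get
\begin{equation}\label{disp}
\norm{S(t,0)f-f}{L^\infty}\lesssim D\sqrt t\,\norm{\nabla f}{L^\infty}.
\end{equation}

\medskip
\noindent\textbf{Step 5: the gradient of $\psi$.}
We remove the large drift by moving with the flow, a device used for instance in \cite{CV}. Fix $(t,x_0)$ and let $\ell=\ell(t)$. Let $y'(s)=v(s,y(s))$ with $y(t)=x_0$. On $Q=[t-\ell^2,t]\times\DD_\ell$, the function $\phi(s,x)=\psi(s,y(s)+x)$ solves
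\[
\partial_s\phi+U\cdot\nabla\phi-\Delta\phi=0,\qquad U(s,x)=v(s,y(s)+x)-v(s,y(s)).
\]
We have $U(s,0)=0$ and $s\ge t/2$. By \eqref{u bound}, \eqref{bbar bound} and \eqref{beta bound}, the norm of $U$ over $\DD_\ell$ satisfies
\[
\ell\,|U|_\ell\le C\left(\ell^2\norm{\nabla^2\bb}{L^\infty}+\ell^{4/3}[\tu]_{1/3}+\ell^{4/3}[\nabla\beta]_{1/3}\right)\lesssim\frac AM+M^{-2/3}+\frac1L\le3L^{-2/3}.
\]
We now fix an admissible $L\ge\max\{K^2,c_0^{-1}\}$ so large that $\ell|U|_\ell\le1$ and that \eqref{v bound} implies
\begin{equation}\label{improve b}
\sqrt t\,\norm{\nabla b(t)}{L^\infty}\le M/2 .
\end{equation}

By \eqref{v bound}, $|y(s)+x-x_0|\lesssim\sqrt t$ on $Q$. For any Lipschitz $f$ with $\psi_0-f\in L^2$, we write
\[
\psi(s)=S(s,0)(\psi_0-f)+\big(S(s,0)f-f\big)+f .
\]
Then \eqref{nash} and \eqref{disp} give
\[
\sup_Q|\phi-f(x_0)|\lesssim t^{-1/2}\norm{\psi_0-f}{L^2}+D\sqrt t\,\norm{\nabla f}{L^\infty}.
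\]
For $f=\psi_0$, the right-hand side is $D\sqrt t\norm{\tB_0}{L^\infty}$. For $f=e^{t\Delta}\psi_0$, it is at most $CD\norm{\tB_0}{L^2}$. So $\phi$ differs from a constant by $\lesssim D\sqrt t\,\eps(t)$ on $Q$. We apply Lemma \ref{lem int} (b), (c) to this difference. Since $x_0$ is arbitrary,
\[
Z(t)\lesssim\ell^{-1}D\sqrt t\,\eps(t)=\sqrt L\,A^{\gamma_p}\eps(t).
\]
In other words, $Z(t)\le K_2A^{\gamma_p}\eps(t)$ with $K_2$ admissible. We take $L_0=2LK_2$. Then \eqref{prop cond} gives $\theta Z\le1/(2L)$.

This bound and \eqref{improve b} improve \eqref{boot}. By continuity, all the estimates hold for $t<\min\{T,T^*\}$. In particular $\norm{\tB}{L^\infty}\le L^{-1}\le c_0$ there, and Lemma \ref{lem cont} (1) excludes $T^*<T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Here $L_0$ is an absolute constant, and we take $c=1/L_0$. Proposition \ref{prop} with $T=\infty$ gives global existence and the bound on $\tB$. By Lemma \ref{lem cont} (1),
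\[
\norm{\nabla B(t)}{L^2}^2+\int_0^t\norm{\Delta B}{L^2}^2\,ds\le\norm{\nabla B_0}{L^2}^2 .
\]
By \eqref{GN}, the right-hand side of \eqref{hall j} is at most $C\norm{\tB}{L^\infty}\norm{\Delta b}{L^2}\norm{\nabla j}{L^2}$. Hence $\frac{d}{dt}\norm{j}{L^2}^2\le C\norm{\tB}{L^\infty}^2\norm{\Delta b}{L^2}^2$, and integration in time gives the bound on $J^3$. \qed

\subsection{Proof of Theorem \ref{thm2}}
Since $\theta(t)\eps(t)\le\norm{\tB_0}{L^\infty}+\norm{\tB_0}{L^2}$, case (i) is Proposition \ref{prop} with $T=\infty$.

In case (ii), let $T=e^{C'(1+\EE)}$. We choose $C'=C'(\nu)$ so large that, by \eqref{energy}, the mean of $Y$ over $(0,T)$ is less than $e^{-C_*(1+\EE)}$ whenever $T^*\ge T$. If the constant in (ii) is large enough, then $L_0A^{\gamma_p}(1+\sqrt T)\norm{\tB_0}{L^\infty}\le1$. So Proposition \ref{prop} gives $T^*\ge T$, and Lemma \ref{lem cont} (2) gives $T^*=\infty$. \qed

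\section{Proof of Theorem \ref{thm3}}

Let $\lambda$ be a large parameter, and define
\begin{gather*}
a=\frac1p\in\left[0,\frac12\right],\qquad\sigma=\frac{\gamma_p-\gamma}{22},\qquad q=\frac2\sigma,\qquad\eps=\lambda^{21\sigma-\gamma_p},\\
P=\lambda^{1-12\sigma},\qquad D=P^{1/(1+a)},\qquad\delta=P^{-1/2}.
\end{gather*}
Since $\sigma\le3/44$, we have $P\to\infty$ and $\eps\to0$ as $\lambda\to\infty$. We also note that
\[
D/\delta=P^{\gamma_p},\qquad D^a\le P^{1/3},\qquad D\le P\le\lambda .
\]
In this section, constants may depend on $p,\gamma,\nu$, but not on $\lambda$ unless we say so. We write $\langle s\rangle=(1+s^2)^{1/2}$.

\subsection{The jets}
Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. Let $m(s)=s\langle s\rangle^{-1-a}$. Let $f$ and $g$ solve the one-dimensional heat equation with odd data $m(s)\chi(s/\lambda)$ and $s\chi(s)$. We set
\[
\bb(t,x)=\lambda f(t,x_1)g(t,x_2),\qquad b_0=\bb(0),\qquad\bv=\nabla^\perp\bb=\lambda(-fg',f'g).
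\]
Then $\bb=e^{t\Delta}b_0$, and
\begin{equation}\label{b0 norms}
\norm{b_0}{X_p}\le2\norm{b_0}{L^p}+\norm{\nabla b_0}{L^p}\le C\lambda\ln\lambda,\qquad\norm{b_0}{L^2}^2\le C\lambda^3 .
\end{equation}

For $t\le1$ we have $|\partial_s^kf|\le C_k\langle s\rangle^{-a}$, because this holds at $t=0$ and $\langle s-y\rangle^{-a}\le2\langle y\rangle\langle s\rangle^{-a}$. As $\partial_tf=f''$ is odd, it follows that $|\partial_tf|\le Cm(s)$ for $s>0$. Thus
\[
|f-m|\le Ctm,\qquad|f'-m'|\le Ct\qquad\text{for }0<s\le\lambda .
\]
Likewise, $|\partial_tg|\le C|s|$ and $|g'-1|\le Ct$ for $|s|\le1$. Moreover, $m'=(1-as^2)\langle s\rangle^{-3-a}$ has a positive lower bound on $[0,1]$. Hence there are constants $t_0\in(0,1)$ and $C_1$ such that, for $t\le t_0$ and $x\in\Sigma=(0,\lambda]\times[-1,1]$,
\begin{equation}\label{jet}
\begin{gathered}
\tfrac12\lambda m(x_1)\le-\bv^1\le2\lambda m(x_1),\qquad\tfrac12\lambda m(x_1)|x_2|\le|\bb|\le2\lambda m(x_1)|x_2|,\\
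|\partial_t\bb|\le C_1|\bb|,\qquad|\nabla\bb|\le C\lambda\langle x_1\rangle^{-a},\qquad x_2\bv^2\ge0\ \text{ if }x_1\le1 .
\end{gathered}
\end{equation}

The next lemma shows that the right jet carries material from distance $D$ to distance $\delta$ from the origin, and that diffusion has little time to act. Let
\[
\mathcal D=\partial_t+\bv\cdot\nabla,\qquad E=[\delta,2\delta]\times[-\delta,\delta].
\]

\begin{lemma}\label{lem sub}
There is a constant $\Gamma\ge1$ such that, for large $\lambda$, there are a time $T\le t_0$ and a Lipschitz function $\varphi:[0,T]\times\R^2\to[0,1]$ with the following properties.
\begin{enumerate}
\item $\varphi(t)$ is supported in $[0,\Gamma D]\times[-1,1]$, and $\varphi(0)$ in $[D/2,\Gamma D]\times[-1,1]$.
\item $\mathcal D\varphi\le0$ almost everywhere, and $\varphi(T)=1$ on $E$.
\item $k(t)=\norm{\nabla\varphi(t)}{L^\infty}$ satisfies $k^2\le CP$ and $\int_0^Tk^2\,dt\le CP/\lambda$.
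\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi'=-\frac12\lambda m(\xi)$ with $\xi(0)=D$, and define $T$ by $\xi(T)=\delta$. Then
\[
T=\frac2\lambda\int_\delta^D\frac{ds}{m(s)}\le\frac C\lambda\left(\ln\frac1\delta+D^{1+a}\right)\le\frac{CP}{\lambda}\le t_0 .
\]
Let $V=2\lambda D^{-a}$, so that $VT\le C_2D$ for a constant $C_2$. Put
\[
\Gamma=2C_2+4,\qquad H=\frac\lambda4\min_{[1,\Gamma D]}m\ge c\lambda D^{-a},\qquad\zeta(s)=\min\{1,(2-2s)_+\}.
\]
The function $\zeta$ is nonincreasing, equals $1$ for $s\le1/2$, and vanishes for $s\ge1$. We define
\[
\varphi=\left(1-\zeta\Big(\frac{x_1}{\xi(t)}\Big)\right)\zeta\Big(\frac{x_1+Vt}{\Gamma D}\Big)\,\zeta\Big(\frac{e^{C_1t}|\bb|}{H}\Big)\,\zeta(|x_2|).
\]
Its support lies in $[\xi/2,\Gamma D]\times[-1,1]$, which is contained in $\Sigma$ for large $\lambda$. This gives (1).

To prove $\mathcal D\varphi\le0$, we use \eqref{jet} to check each factor on the set where $\varphi>0$.
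\begin{itemize}
\item The first factor varies only where $x_1\le\xi$. Since $m(s)/s$ is decreasing, there we have $\mathcal D\ln(x_1/\xi)\le\frac\lambda2\big(m(\xi)/\xi-m(x_1)/x_1\big)\le0$.
\item The second factor varies only where $x_1\ge2D$. There $\mathcal D(x_1+Vt)\ge V-2\lambda x_1^{-a}\ge0$.
\item Since $\bv\cdot\nabla\bb=0$, we have $\mathcal D(e^{C_1t}|\bb|)\ge0$. This handles the third factor.
\item The last factor varies only where $|x_2|\ge1/2$. If also $x_1\ge1$, then $|\bb|\ge H$ and $\varphi=0$. If $x_1<1$, then $\mathcal D|x_2|\ge0$.
\end{itemize}
At time $T$ and on $E$, we have $x_1\ge\xi$, $x_1+VT\le\Gamma D/2$ and $|\bb|\le4\lambda/P$. Since $D^a\le P^{1/3}$, all four factors equal $1$ there for large $\lambda$. This proves (2).

Finally, \eqref{jet} and $\xi\le D$ give $k\le C(\xi^{-1}+D^a\langle\xi\rangle^{-a})\le C\sqrt P$. Changing variables from $t$ to $s=\xi(t)$, we obtain
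\[
\int_0^Tk^2\,dt\le\frac C\lambda\int_\delta^D\left(s^{-2}+D^{2a}\langle s\rangle^{-2a}\right)\frac{ds}{m(s)}\le\frac C\lambda\left(\delta^{-2}+D^{2a}\ln\frac1\delta+D^{1+a}\right)\le\frac{CP}{\lambda}.\qedhere
\]
\end{proof}

\subsection{The initial data}
Fix $\Psi\in C_c^\infty(\R^2)$, odd in $x_1$, with $|\Psi|\le1$ and $\Psi=1$ on $[1/2,\Gamma]\times[-1,1]$. Let
\[
\psi_0(x)=\eps D\,\Psi(x/D),\qquad B_*=(\nabla^\perp\psi_0,b_0),\qquad B_0(x)=B_*(x/\rho),
\]
where $\rho\in(0,1)$ is chosen after $\lambda$. The quantities $A_p$, $\norm{\tB_0}{L^\infty}$ and $\mathcal J_0$ do not depend on $\rho$, and the last two are at most $C\eps$. By \eqref{b0 norms},
\[
A_p^\gamma\left(\norm{\tB_0}{L^\infty}+\mathcal J_0\right)\le C\lambda^{-\sigma}(\ln\lambda)^{3/2},\qquad\norm{B_0}{L^2}=\rho\norm{B_*}{L^2}\le C\rho\lambda^{3/2}.
\]
So the smallness conditions of Theorem \ref{thm3} hold when $\lambda$ is large and then $\rho$ is small.

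From now on, $(u,B)$ denotes the solution evaluated at $(\rho^2t,\rho x)$. This rescaling preserves $\norm{\tB}{L^\infty}$ and $\norm{j}{L^2}$, and it multiplies every nonlinear term except the Hall term by $\rho$. Thus \eqref{energy} holds with $\norm{B_*}{L^2}^2\le C\lambda^3$ on the right-hand side, and
\begin{align*}
&\partial_t\psi+v\cdot\nabla\psi-\Delta\psi=0,\qquad v=\nabla^\perp b+\rho\tu,\\
&\partial_tb-\Delta b=-\curl\dv(\tB\otimes\tB)+\rho\dv(\tB u^3-\tu b),
\end{align*}
with data $(\psi_0,b_0)$.

\subsection{Growth of the horizontal field}
We claim that, for large $\lambda$ and small $\rho$, it is impossible to have both
\begin{equation}\label{contra}
T^*>T\qquad\text{and}\qquad\sup_{0\le t\le T}\norm{\tB(t)}{L^{2q}}\le\lambda^{2\sigma}.
\end{equation}
Suppose that \eqref{contra} holds. We write $b=\bb+\beta$ and $\beta=\beta_1+\beta_2$, where $\beta_1$ and $\beta_2$ are the Duhamel integrals of the two sources in the equation of $b$. Maximal $L^q$ regularity for the heat equation \cite[Chapter IV]{LSU} gives
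\begin{equation}\label{beta1}
\norm{\beta_1}{L^q((0,T)\times\R^2)}\le C\norm{\tB}{L^{2q}((0,T)\times\R^2)}^2\le C\lambda^{4\sigma}.
\end{equation}
By the energy identity and Ladyzhenskaya's inequality, $\tB u^3-\tu b$ is bounded in $L^2((0,T)\times\R^2)$ independently of $\rho$. Since $H^1\subset L^q$, we obtain
\begin{equation}\label{beta2}
\norm{\beta_2}{L^2(0,T;L^q)}+\norm{\rho\tu}{L^2(0,T;L^q)}\le C(\lambda)\rho .
\end{equation}

We compare $\psi$ with $\eps D(2\varphi-1)$. Let
\[
z=\eps D(2\varphi-1)-\psi,\qquad w=\max\{z,0\}.
\]
The maximum principle gives $|\psi|\le\eps D$, so $w$ vanishes outside the support of $\varphi$. Also $w(0)=0$ by Lemma \ref{lem sub} (1). Since $v=\bv+\nabla^\perp\beta+\rho\tu$ and $\mathcal D\varphi\le0$, we have, in the weak sense,
\[
\partial_tz+v\cdot\nabla z-\Delta z\le-2\eps D\dv G,\qquad G=\nabla\varphi+\beta\nabla^\perp\varphi-\rho\varphi\tu .
\]
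We test this inequality with $w^{q-1}$. The drift term vanishes, and the inequalities of Young and H\"older give
\[
\frac{d}{dt}\norm{w}{L^q}^2\le2(q-1)(\eps D)^2\norm{G}{L^q}^2 .
\]
Recall that $2/q=\sigma$ and $P/\lambda=\lambda^{-12\sigma}$. By Lemma \ref{lem sub} and \eqref{beta1},
\begin{align*}
\int_0^T\norm{\nabla\varphi}{L^q}^2\,dt&\le CD^{2/q}\frac P\lambda\le C\lambda^{-11\sigma},\\
\int_0^T\norm{\beta_1\nabla^\perp\varphi}{L^q}^2\,dt&\le C\lambda^{8\sigma}\norm{k^2}{L^{q/(q-2)}(0,T)}\le C\lambda^{8\sigma}\Big(\frac P\lambda\Big)^{1-2/q}P^{2/q}=C\lambda^{-3\sigma}.
\end{align*}
By \eqref{beta2}, the remaining terms of $G$ contribute at most $C(\lambda)\rho^2$, which is below $\lambda^{-3\sigma}$ for small $\rho$. Therefore $\norm{w(T)}{L^q}\le C\eps D\lambda^{-3\sigma/2}$. As $|E|\ge1/\lambda$, the mean of $w(T)$ over $E$ is at most $C\eps D\lambda^{-\sigma}$. Since $\varphi(T)=1$ on $E$, for large $\lambda$ we get
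\[
\frac1{|E|}\int_E\psi(T)\,dx\ge\frac{\eps D}{2}.
\]

The functions $\bb$ and $\psi_0$ are odd in $x_1$. So the same argument applies to $-\psi$ and $\varphi(t,-x_1,x_2)$. It shows that the mean of $\psi(T)$ over the mirror image of $E$ is at most $-\eps D/2$. Integrating $\partial_1\psi$ along horizontal segments, we see that the mean of $|\tB(T)|$ over $[-2\delta,2\delta]\times[-\delta,\delta]$ is at least
\[
\frac{\eps D}{4\delta}=\frac14\eps P^{\gamma_p}\ge\frac14\lambda^{3\sigma},
\]
where we used $\gamma_p\le3/2$. This rectangle has area at least $1/\lambda$. Hence $\norm{\tB(T)}{L^{2q}}\ge\frac14\lambda^{11\sigma/4}$, which contradicts \eqref{contra} for large $\lambda$. The claim is proved.

Consequently, either $T^*\le T$, or $\norm{\tB(t)}{L^{2q}}>\lambda^{2\sigma}$ for some $t\le T$. In the second case we use the H\"older and Gagliardo--Nirenberg inequalities,
\[
\norm{\tB}{L^{2q}}\le C\norm{\tB}{L^2}^{1/q}\min\left\{\norm{\tB}{L^\infty},\norm{j}{L^2}\right\}^{1-1/q},
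\]
together with $\norm{\tB}{L^2}^{1/q}\le C\lambda^{3\sigma/4}$. For large $\lambda$, they give $\min\{\norm{\tB(t)}{L^\infty},\norm{j(t)}{L^2}\}\ge\lambda^\sigma\ge n$. In the original variables, the time $T$ becomes $\rho^2T$, which is at most $1/n$ for small $\rho$. Theorem \ref{thm3} follows. \qed

\begin{thebibliography}{99}

\bibitem{BK} H. Bae, K. Kang. On the existence and temporal asymptotics of solutions for the two and half dimensional Hall MHD. \emph{J. Math. Fluid Mech.} {\bf25} (2023), Paper No. 24.

\bibitem{BKS} H. Bae, K. Kang, J. Shin. On the regularity of magneto-vorticity field and the global existence for the Hall magnetohydrodynamic equations. arXiv:2409.15847.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations.} Springer, 2011.

\bibitem{BG} H. Brezis, T. Gallouet. Nonlinear Schr\"odinger evolution equations. \emph{Nonlinear Anal.} {\bf4} (1980), 677--681.

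\bibitem{CV} L. Caffarelli, A. Vasseur. Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. \emph{Ann. of Math.} {\bf171} (2010), 1903--1930.

\bibitem{CDL} D. Chae, P. Degond, J.-G. Liu. Well-posedness for Hall-magnetohydrodynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf31} (2014), 555--565.

\bibitem{CL} D. Chae, J. Lee. On the blow-up criterion and small data global existence for the Hall-magnetohydrodynamics. \emph{J. Differential Equations} {\bf256} (2014), 3835--3858.

\bibitem{CW} D. Chae, J. Wolf. On partial regularity for the 3D nonstationary Hall magnetohydrodynamics equations on the plane. \emph{SIAM J. Math. Anal.} {\bf48} (2016), 443--469.

\bibitem{DT} R. Danchin, J. Tan. The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces. \emph{Commun. Contemp. Math.} {\bf24} (2022), Paper No. 2150099.

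\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type.} American Mathematical Society, 1968.

\bibitem{Nash} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} {\bf80} (1958), 931--954.

\bibitem{Peng} Q. Peng. Local well-posedness for the two-and-a-half-dimensional EMHD system with split fractional dissipation. arXiv:2605.20845.

\bibitem{RY} M. M. Rahman, K. Yamazaki. Remarks on the global regularity issue of the two-and-a-half-dimensional Hall-magnetohydrodynamics system. \emph{Z. Angew. Math. Phys.} {\bf73} (2022), Paper No. 217.

\bibitem{RY2} M. M. Rahman, K. Yamazaki. Another remark on the global regularity issue of the Hall-magnetohydrodynamics system. arXiv:2302.03636.

\bibitem{Tan} J. Tan. New energy functionals for the incompressible Hall-MHD system. Preprint hal-03855638, 2022.

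\bibitem{Weiss} N. O. Weiss. The expulsion of magnetic flux by eddies. \emph{Proc. Roy. Soc. London Ser. A} {\bf293} (1966), 310--328.

\end{thebibliography}
\end{document}
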